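\documentclass[12pt]{amsart}
\usepackage[a4paper, total={156mm, 224mm}, centering]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\HTP}{\operatorname{HTP}}
\newcommand{\Nm}{\operatorname{N}}

\title[$4$ and $6$ unknowns over quadratic integer rings]{$4$ unknowns over real quadratic integer rings\\ and $6$ over imaginary ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
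We prove that Hilbert's tenth problem over the ring of integers of a real quadratic field is undecidable for integer polynomials in $4$ unknowns, of degree bounded in terms of the field. With an absolute degree bound, $5$ unknowns suffice for every real quadratic field and $6$ for every imaginary one.

The proof codes a Diophantine system by Lucas congruences in three integers, subject to one inequality. Over a real quadratic field the inequality needs no unknown of its own: Hilbert reciprocity enforces it, and a sieve supplies the witnesses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a number field. Hilbert's tenth problem over $\OK$ has a negative answer, by Denef \cite{Den75} for quadratic $K$ and by \cite{KP,ABHS} in general. We consider the restricted problem $\HTP_K(r,D)$: given
\[
P\in\Z[Y_1,\dots,Y_r],\qquad \deg P\le D,
\]
decide whether $P$ has a zero in $\OK^r$.

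Over $\Z[i]$, undecidability was obtained with $20$ unknowns by Matiyasevich and Sun \cite{MS} and with $18$ by Ding and Li \cite{DL}. Sun \cite{SunA} reached $16$ for all imaginary and $15$ for all real quadratic fields. Zhang \cite[Theorem~1.1]{Zhang} showed that $\HTP_K(13,D_0)$ is undecidable for every quadratic $K$, with $D_0$ absolute. That proof moves a problem from $\Z$ to $\OK$ at the price of $3$ unknowns.

The bound over $\Z$ has since been lowered to $9$ by Sun \cite{SunB}, and to $5$ by Sun and Xie, who also obtain $4$ over $\Z_{\ge0}$. (We know the work of Sun and Xie only from the accounts in \cite{SunC,SunD}, and we do not use it.) With Zhang's transfer this gives $8$ unknowns over quadratic integer rings, the best bound we know of. We prove the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $D_0$ with the following properties. Let $K$ be a quadratic number field.
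\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $K$ is real, then $\HTP_K(4,D_K)$ is undecidable for some $D_K$ depending on $K$.
\item If $K$ is real, then $\HTP_K(5,D_0)$ is undecidable.
\item If $K$ is imaginary, then $\HTP_K(6,D_0)$ is undecidable.
\end{enumerate}
In particular, $\HTP_K(6,D_0)$ is undecidable for every quadratic field $K$.
\end{theorem}

\subsection{A code with three parameters}
We start from Matiyasevich's theorem itself, not from an equation in few unknowns over $\Z$. Proposition~\ref{prop:code} replaces a Diophantine system by conditions on two Lucas indices $n,k$ and an integer $y$. The unknowns of the system are stored as residues of $k$, and $y$ collects the corresponding Lucas terms. Apart from congruences, there is one inequality $|y|\le C(n)$ and one condition on a greatest common divisor.

For real $K=\Q(\sqrt d)$, we put $y$ into an unknown of the form $\Lambda(n)y+x\sqrt d$. The spare coordinate $x$ does two jobs. Its residue modulo a Lucas term witnesses the gcd condition. The freedom that remains is used to control the prime factors of two elements of $\OK$ (Lemma~\ref{lem:sieve}), so that congruences on $k$ certify their total positivity. This gives the inequality. A fourth unknown merges all conditions into one equation. For imaginary $K$ we spend one more unknown on positivity and another on rationality.

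Several devices are borrowed. Prescribing the parameter of a Pell equation modulo several numbers is Matiyasevich's idea \cite{Mat}. Recognizing rational integers through Pell indices, and using Pell equations that are definite at all real places but one, go back to Denef \cite{Den75,Den80}. Lemma~\ref{lem:combine} adapts the relation combining of Matiyasevich and Robinson \cite{MR}; the quartic in Lemma~\ref{lem:pos} is the one behind \cite[Lemma~2.2]{SunA}. Sun \cite{SunC} uses Hilbert reciprocity to enforce positivity over $\Q$. The exponential sums in Lemma~\ref{lem:sieve} are treated by Hooley's method \cite{Hooley}.

\subsection{Toward $3$ unknowns}
Baker, Matiyasevich and Robinson expected $3$ unknowns to suffice over $\Z_{\ge0}$; see the introduction of \cite{Sun21}. The analogue over $\OK$ is the natural target, and we do not reach it. It concerns integral points on surfaces, whereas our code lives on a threefold. We also leave open whether $4$ or $5$ unknowns suffice for imaginary $K$, and whether $D_K$ can be made absolute. The dependence on $K$ comes only from a cyclotomic polynomial that has to factor over $K$.

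\subsection*{Structure of the paper}
Section~\ref{sec:prel} contains the lemmas on relation combining and Pell equations. The code is built in \S~\ref{sec:code} and the positivity criterion in \S~\ref{sec:pos}. Theorem~\ref{thm:main} is proved in \S~\ref{sec:proof}. The letter $\ell$ always denotes a rational prime.

\section{Relation combining and Pell equations}\label{sec:prel}
Throughout, $K$ is a quadratic field and a bar denotes its nontrivial automorphism.

\subsection{Relation combining}
A \emph{system} in the unknowns $t=(t_1,\dots,t_r)$ consists of equations and divisibilities
\[
\xi_i^2=A_i(t,\xi_1,\dots,\xi_{i-1})\quad(1\le i\le c),\qquad S_j(t,\xi)\mid T_j(t,\xi)\quad(1\le j\le c'),
\]
given by polynomials over $K$. It is \emph{solvable} if it holds for some $t\in\OK^r$ and $\xi\in\OK^c$. It is \emph{regular} if, for every $t\in\OK^r$ and every complex solution $\xi$ of the equations,
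\begin{enumerate}[label=\textup{(R\arabic*)}]
\item the $\xi_i,S_j,T_j$ are algebraic integers and the $S_j$ are nonzero;
\item the $S_j$ are pairwise coprime whenever $\xi\in\OK^c$.
\end{enumerate}

\begin{lemma}\label{lem:combine}
From a regular system in $r$ unknowns one can compute $H\in\Z[Y_1,\dots,Y_{r+1}]$ which has a zero in $\OK^{r+1}$ exactly when the system is solvable. Its degree is bounded in terms of $r,c,c'$ and the degrees in the system.
\end{lemma}
\begin{proof}
Let $S=\prod S_j$ and $T=S\sum T_j/S_j$. By (R2), the divisibilities amount to $S\mid T$. Put
\[
W=C_1\prod_{i=1}^r(1+2t_i^2)^{C_2},\qquad m(\xi)=\frac{T(t,\xi)}{S(t,\xi)}+\sum_{i=1}^c\xi_iW^i .
\]
If $\xi\ne\xi'$ are complex solutions, then $S(t,\xi)S(t,\xi')(m(\xi)-m(\xi'))$ is a nonzero polynomial in $W$ with algebraic integer coefficients. At each embedding, $|1+2t_i^2|\ge\max(1,|t_i|)$. So we can compute integers $C_1,C_2$, with $C_2$ bounded as in the statement, such that $|W|$ exceeds the absolute values of these coefficients at every embedding. Then $W$ does not divide the lowest nonzero coefficient, and hence $m(\xi)\ne m(\xi')$.

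By Galois theory, $m(\xi)\in K$ now forces $\xi\in\OK^c$. Thus $m(\xi)\in\OK$ if and only if $(t,\xi)$ solves the system. The product $H_0=\prod_\xi S(t,\xi)(Y-m(\xi))$ over the $2^c$ solutions, counted with multiplicity, is an iterated norm and lies in $K[t,Y]$. Take for $H$ a multiple of $H_0\overline{H_0}$ with integer coefficients.
\end{proof}

\subsection{Pell equations}
For $k\in\Z$, define $p_k,q_k\in\Z[G]$ by
\[
p_k(G)+q_k(G)\sqrt{G^2-1}=\bigl(G+\sqrt{G^2-1}\bigr)^k .
\]
Recall that $p_k(p_j(G))=p_{jk}(G)$, that $q_{jk}(G)=q_j(G)q_k(p_j(G))$, and that
\begin{equation}\label{eq:index}
q_k(G)\equiv k\pmod{G-1}.
\end{equation}

\begin{lemma}\label{lem:pell}
Let $G\in\OK$ satisfy one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K$ is real, $G\in\Z$, $G\ge2$ and $\sqrt{G^2-1}\in K$;
\item $K$ is imaginary and $|G|>2$;
\item $K$ is real and $0<|\sigma G|<1$ for some embedding $\sigma$.
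\end{enumerate}
Then the solutions of $\xi^2=1+(G^2-1)t^2$ in $\OK$ are the pairs $\pm(p_h(G),q_h(G))$, $h\in\Z$.
\end{lemma}
\begin{proof}
Put $\gamma=G+\sqrt{G^2-1}$ and $\beta=\xi+t\sqrt{G^2-1}$.

In case (a), $\beta$ is a unit of $\OK$ and $\beta^2\equiv1\pmod{\gamma^2-1}$. Choose $h$ with $\beta'=\beta^2\gamma^{-2h}\in[\gamma^{-1},\gamma]$. Then $|\Nm(\beta'-1)|=\beta'+1/\beta'-2<|\Nm(\gamma^2-1)|$, so $\beta'=1$.

In the other cases, let $b_i$ be the coefficient of $\sqrt{G^2-1}$ in the formal product $\beta\gamma^i$. It suffices to show that some $b_i$ vanishes. We have
\begin{equation}\label{eq:conic}
b_i^2-2Gb_ib_{i+1}+b_{i+1}^2=1,\qquad b_{i-1}b_{i+1}=b_i^2-1 .
\end{equation}
In case (b), let $b$ be a term of least absolute value and suppose $b\ne0$. One of its neighbours $a$ has $|a|^2\le|b|^2+1$. Then $2|Gab|\le2|b|^2+2\le4|ab|$, a contradiction.

In case (c), the other embedding $\sigma'$ has $|\sigma'G|>1$. Replacing $G$ by $-G$ if necessary, assume $\sigma'G>1$. The sequence $\sigma'b_i$ changes sign, so $\sigma'(b_ib_{i+1})\le0$ for some $i$. For this $i$, \eqref{eq:conic} gives
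\[
|\Nm(b_ib_{i+1})|\le\frac1{4(1+\sigma'G)(1-|\sigma G|)}\le\frac14,
\]
because $|\Nm(1\pm G)|\ge1$. Hence $b_ib_{i+1}=0$.
\end{proof}

\section{Coding by Lucas congruences}\label{sec:code}
\subsection{The source problem}
An \emph{instance} consists of forms with integer coefficients
\[
L_i=\sum_{j=0}^\nu a_{ij}z_j,\qquad Q_i=\sum_{j=0}^\nu a'_{ij}z_j^2\qquad(1\le i\le m),
\]
where $L_1=z_1-z_0$. It is \emph{solvable} if the forms have a common zero in odd integers with $z_0=1$.

\begin{lemma}\label{lem:source}
For suitable fixed $\nu$ and $m$, solvability of instances is undecidable.
\end{lemma}
\begin{proof}
Take a Diophantine definition over $\Z$ of a nonrecursive set \cite{Mat}. Introducing new unknowns turns it into a fixed number of equations $t_i=c$, $t_i+t_j=t_l$ and $t_i^2=t_j$, with the input among the constants $c$. Put $z_i=2t_i+1$ and $z_0=1$. The equations become
\[
z_i=(2c+1)z_0,\qquad z_i+z_j=z_l+z_0,\qquad (z_i-z_0)^2=2z_0(z_j-z_0).
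\]
Remove the cross terms with the odd unknowns $z_i'=z_i+2z_0$, for which $4z_0z_i=z_i'^2-z_i^2-4z_0^2$. Finally add an unknown equal to $z_0$, renumber, and pad with zero forms.
\end{proof}

\subsection{The code}
Fix such $\nu,m$, a power of two $D>\max(m,2)$, and a positive multiple $f$ of $24D$. Put $E=10D+\varphi(f)$ and fix an odd $R>3E+2f+2$. Let $P_0$ be an odd multiple of $15R\prod_{i=1}^{\nu}(2^i-1)$, large in terms of $f$. In this section $O(1)$ depends only on $f$, and $P_0$ is taken large enough to absorb such terms.

Call $n\in\Z$ \emph{admissible} if $P_0\mid n$ and $n\equiv1\pmod 8$; it may be negative. The integers
\[
n_0=n,\qquad n_j=n+2^j\quad(1\le j\le\nu)
\]
are then odd and pairwise coprime.

Let $\eps=A+\sqrt{A^2-1}$ with $A\in\Z_{\ge2}$, and suppose that $\eps\equiv1\pmod{2f}$ in the ring of algebraic integers. From now on $p_e=p_e(A)$, $q_e=q_e(A)$ and $V_e=2p_e=\eps^e+\eps^{-e}$. With $\Phi_f$ the cyclotomic polynomial and $k$ odd, set
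\begin{gather*}
M_j=p_{Rn_j},\qquad M=M_0\cdots M_\nu,\qquad Y=p_{Dn}^3,\qquad s=p_{Dk}^3,\qquad C=p_n^{\nu R+E+1},\\
\Psi_j=\eps^{-n_j\varphi(f)/2}\Phi_f(\eps^{n_j})\quad(j=0,1),\qquad \Psi=\Psi_0\Psi_1,\qquad B=2V_{Dn}^9M/M_0 .
\end{gather*}
All these are positive integers.

\begin{lemma}\label{lem:coprime}
For admissible $n$, the numbers $M,p_{2n},Y,\Psi_0,\Psi_1$ are congruent to $1$ modulo $f$ and pairwise coprime. As Laurent polynomials in $\eps^n$, no two of them have a common zero.
\end{lemma}
\begin{proof}
The congruences follow from $\eps\equiv1\pmod{2f}$ and $\Phi_f(1)=1$. Modulo a prime ideal dividing $p_e$, the unit $\eps^e$ has order $4$. Modulo one dividing $\Psi_j$, the unit $\eps^{n_j}$ has order $f$. So for prime ideals dividing $M,p_{2n},Y,\Psi$, the order of $\eps$ has $2$-adic valuation $2,\,3,\,v_2(D)+2,\,v_2(f)$ respectively, and these are distinct. Modulo a common prime of $\Psi_0$ and $\Psi_1$ we would have $\eps^f=1$. Then $\eps^n$ could not have order $f$, since $3$ divides both $n$ and $f$. The last assertion is seen by listing the zeros, which are roots of unity times powers of $\eps$.
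\end{proof}

Let $\cR$ be the ring of integer Laurent polynomials in $X,T,U$ that are invariant under inverting all three variables. We evaluate them at $(\eps,\eps^n,\eps^k)$. In this way $\Psi$ and $V_{i_0+i_1n+i_2k}$, for fixed integers $i_0,i_1,i_2$, are regarded as elements of $\cR$. Write $\|F\|$ for the sum of the absolute values of the coefficients of $F$. We need three simple facts about $\Z[X^{\pm1}]$, where $\deg$ means the largest exponent.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item If $F\ne0$ and $x\ge2\|F\|$, then $|F(x)|\ge x^{\deg F}/2$.
\item Call $(\tau_j)$ \emph{$(a,b)$-dominant} if $\tau_j>a+b\sum_{i<j}\tau_i$ for all $j$. If also $\|F\|\le a$ and $\|F_j\|\le b$, then every monomial of every $F_j$ occurs in $F+\sum\tau_jF_j$.
\item Let $N\ge1$. Any $F$ with $F(X)=F(1/X)$ is congruent modulo $X^{2N}+1$ to a unique such polynomial $F'$ of degree less than $N$, its \emph{$N$-reduction}. One has $\|F'\|\le\|F\|$ and $F'(\eps)\equiv F(\eps)\pmod{p_N}$.
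\end{enumerate}

By division, choose $\widetilde V_j\in\cR$, free of $U$ and of degree at most $3D$ in $T$, with $\widetilde V_j\equiv V_{Rn_j}\pmod{V_{Dn}^3}$. Put $Z=V_{Dn}^{10}\Psi$, which has degree $E$ in $T$. Given an instance, define in $\cR$, for $0\le j\le\nu$,
\begin{align*}
h_j^*&=\sum_{i=1}^mV_{in}\bigl(a_{ij}(V_{4Dk+1}-V_{4Dk-1})+a'_{ij}(V_{4Dk}-2)\bigr),\\
h_j&=\tau_j'(V_{4Dk}-2)^2+h_j^*,\\
r_j^*&=V_{Dn}^6\Psi\widetilde V_jh_j+\delta_{j0}V_{Dn}^9V_{fk},\\
r_j&=\tau_jZV_{k+1}+r_j^* .
\end{align*}
Here $\delta_{j0}$ is Kronecker's symbol, $(\tau'_j)$ is a $(\sum\|h_j^*\|,16)$-dominant sequence of integers, and $(\tau_j)$ is a $(\sum\|r_j^*\|,2\|Z\|)$-dominant one. Each $r_j$ has degree at most $E$ in $T$, at most $f$ in $U$, and $O(1)$ in $X$. None of this depends on $\eps$, so we may now require
\begin{equation}\label{eq:large}
\eps\ge64\Bigl(\sum_j\bigl(\|r_j\|+\|h_j\|\bigr)+\sum_{i,j}\bigl(|a_{ij}|+|a'_{ij}|\bigr)\Bigr).
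\end{equation}
Put $\rho=\sum_jr_jM/M_j$. For admissible $n$, odd $k$ and $y\in\Z$, consider the conditions
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $|y|\le C$;
\item $y\equiv\rho\pmod M$;
\item $p_k(\Gamma)\equiv p_{fn}\pmod\Psi$, where $\Gamma\in\Z$ satisfies $B\Gamma\equiv y\pmod\Psi$;
\item $Y^2\gcd(s,Y)\mid y$.
\end{enumerate}

\begin{proposition}\label{prop:code}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Conditions \textup{(C1)} and \textup{(C2)} imply $Y^2\mid y$. Conditions \textup{(C1)--(C4)} imply that the instance is solvable.
\item Suppose that the instance is solvable. Let $P$ be a positive odd multiple of $P_0$, and let $P'=(2P)^e$ with $e\ge3$. Then \textup{(C1)--(C4)} have a sequence of solutions with $n\to+\infty$, $n\equiv P^2\pmod{P'}$, $y$ even, $y=o(C)$, and $v_\ell(s)\le v_\ell(Y)$ for all $\ell\mid Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
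Put $N_j=R|n_j|$. As $N_j$ is odd and $k+1$ is even, there is an odd $\kappa_j$ with $k\equiv\kappa_j\pmod{2N_j}$ and $|\kappa_j+1|<N_j$. Modulo $X^{2N_j}+1$ we have $X^k\equiv\pm X^{\kappa_j}$, and $r_j^*$ involves only even powers of $U$. Hence $\rho\equiv\rho_0\pmod M$, where
\begin{equation}\label{eq:rho0}
\rho_0=\sum_j\bigl(\pm\tau_jZV_{\kappa_j+1}+r_j^*[\kappa_j]\bigr)\frac M{M_j}
\end{equation}
and $[\kappa_j]$ indicates evaluation at $k=\kappa_j$. Note that
\begin{equation}\label{eq:sizes}
C/M=\eps^{(E+1-R)|n|+O(1)},\qquad |\rho_0|/M\le\eps^{(E-R)|n|+f\max|\kappa_j|+O(1)}.
\end{equation}

(1) \emph{Step 1: the $\kappa_j$ are small.} Assume (C1) and (C2). Let $F_j$ and $F_j'$ be the $N_j$-reductions of $r_j$ and $ZV_{k+1}$, after substituting $T=X^n$ and $U=X^k$. By (C2),
\[
\frac yM\equiv\sum_j\frac{2F_j(\eps)}{V_{N_j}}\pmod1 .
\]
Both sides are less than $1/2$ in absolute value, so they are equal. Therefore $F=\sum_jX^{-N_j}F_j$ satisfies $|F(\eps)|\le\eps^{(E+1-R)|n|+O(1)}$. By (F1) and (F2), no $F_j'$ has an exponent above $(E+1)|n|+O(1)$.

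Fix $j$. Let $e_j=|\kappa_j+1|$, and let $g=E|n|+O(1)$ be the degree of $Z$ in $X$. Suppose that $e_j+g\ge N_j$. Then $F'_j$ is congruent to $\pm Z(X^{e_j}-X^{2N_j-e_j})$, a nonzero polynomial with exponents in $[N_j-2g,N_j+2g]\subset(0,2N_j)$. So $F_j'\ne0$ and $\deg F_j'\ge N_j-2g$, which is too large because $R>3E+2$. Hence $e_j+g<N_j$, so $\deg F'_j=e_j+g$, and
\begin{equation}\label{eq:small}
|\kappa_j|\le2|n| .
\end{equation}
Now $|y|,|\rho_0|<M/2$ by \eqref{eq:sizes}, so $y=\rho_0$. From \eqref{eq:rho0} we read off that $Y^2\mid y$ and
\begin{equation}\label{eq:read}
y\equiv Bp_{f\kappa_0}\pmod\Psi,\qquad y/Y^2\equiv2^7\Psi Mh\pmod Y,\qquad\text{where } h=\sum_jh_j[\kappa_j].
\end{equation}

\emph{Step 2: two quadratic congruences.} By \eqref{eq:read}, condition (C3) says $p_{f\kappa_0k}\equiv p_{fn}\pmod\Psi$. Carmichael's theorem \cite{Car} states that for $i>12$ some prime divides $q_i$ but none of $q_1,\dots,q_{i-1}$. Apply it to the even index $i=f|n_j|/2$, for $j=0,1$. It gives a prime ideal modulo which $\eps$ has order exactly $f|n_j|$. This ideal divides $\Psi_j$, so $\eps^{f\kappa_0k}\equiv\eps^{\pm fn}$ modulo it. Thus
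\begin{equation}\label{eq:quad}
\kappa_0^2\equiv0\pmod n,\qquad\kappa_0\kappa_1\equiv\pm n\pmod{n+2}.
\end{equation}
In particular, $b=\gcd(\kappa_0,n)$ satisfies $b^2\ge|n|$.

\emph{Step 3: the forms vanish.} The number $w=p_{Db}$ divides $p_{Dk}$ and $p_{Dn}$. So (C4), \eqref{eq:read} and Lemma~\ref{lem:coprime} give $w^3\mid h$.

View $h$ as a polynomial in $X$. Its $Db$-reduction has at $\eps$ a value which is divisible by $w$ and smaller than $w$ in absolute value. By (F1) the reduction is zero. By (F2), each $(X^{4D\kappa_j}-2+X^{-4D\kappa_j})^2$ is then divisible by $X^{2Db}+1$. Evaluating at a primitive $4Db$-th root of unity shows that $b\mid\kappa_j$. Put $z_j=\kappa_j/b$. These integers are odd, and $|z_j|\le2b$ by \eqref{eq:small}.

We have $V_{4Db}-2=16w^2(w^2-1)$, $q_{4Db}=4wp_{2Db}q_{Db}$ and $V_{e+1}-V_{e-1}=4(A^2-1)q_e$. Also $q_{4Dbz}\equiv zq_{4Db}$ and $V_{4Dbz}-2\equiv z^2(V_{4Db}-2)$ modulo $w^3$. It follows that
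\begin{equation}\label{eq:expand}
h\equiv c_1w\sum_iV_{in}L_i(z)+c_2w^2\sum_iV_{in}Q_i(z)\pmod{w^3},
\end{equation}
where $c_1=16(A^2-1)p_{2Db}q_{Db}$ and $c_2=16(w^2-1)$ are prime to $w$.

Since $n/b$ is odd and $D$ is a power of two, $V_{in}\equiv\pm V_{\pi(i)b}\pmod w$ with distinct $\pi(1),\dots,\pi(m)$ in $[1,D-1]$. By \eqref{eq:large} and $|z_j|\le2b$, both $\sum|L_i(z)|$ and $\sum|Q_i(z)|$ are at most $\eps^b/16$. So the multiple $\sum\pm V_{\pi(i)b}L_i(z)$ of $w$ is smaller than $w$ in absolute value, and it vanishes. By (F1) with $x=\eps^b$, all $L_i(z)$ are zero. The same argument now applies to the second sum in \eqref{eq:expand}, so all $Q_i(z)$ are zero.

\emph{Step 4: normalization.} From $L_1(z)=0$ we get $\kappa_1=\kappa_0$. By \eqref{eq:quad} and \eqref{eq:small},
\[
\kappa_0^2=\pm n+tn(n+2)\qquad\text{with } 0\le t\le4 .
\]
Modulo $8$ this reads $1\equiv\pm1+3t$, which forces $t=0$ and the plus sign. Hence $\kappa_0^2=n$ and $z_0=\pm1$. So $z$ or $-z$ solves the instance.

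\smallskip
(2) Let $z$ be a solution. Take a large $b\equiv P\pmod{P'}$ divisible by every prime factor of $z_0\cdots z_\nu$. Put $n=b^2$ and $w=p_{Db}$. For $j\ge1$, the number $n_j$ is prime to $2Rbz_j$. So there is $k'$ prime to $w$ with $k'\equiv1\pmod{2Rb}$ and $k'\equiv z_j\pmod{n_j}$ for $j\ge1$. Put $k=bk'$. Since $R\mid b$, we have $\kappa_j=bz_j=O_z(\sqrt n)$ for all $j$.

Let $y=\rho_0$. It is even, it satisfies (C2) and \eqref{eq:read}, and $y=o(C)$ by \eqref{eq:sizes}. For $j=0,1$ we have $bk\equiv n\pmod{n_j}$ and $\eps^{fn_j}\equiv1\pmod{\Psi_j}$, which gives (C3). Next, $\gcd(p_{Dk},p_{Dn})=w$, and $w^3\mid h$ by \eqref{eq:expand}. This gives (C4). Finally, $p_{Dk}/w\equiv\pm k'\pmod w$ is prime to $w$, so $v_\ell(s)=v_\ell(w^3)\le v_\ell(Y)$ for $\ell\mid Y$.
\end{proof}

\section{A criterion for total positivity}\label{sec:pos}
Here $K=\Q(\sqrt d)$ with $d>1$ squarefree. The notation of this section is independent of \S~\ref{sec:code}. We write $\omega(m)$ for the number of distinct prime factors of $m$.

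\subsection{A sieve for two quadratic polynomials}
Call a positive integer \emph{$Q$-reducible} if it is a product of two integers greater than $1$ which are both squares modulo $Q$.

\begin{lemma}\label{lem:sieve}
Let $\theta=10^{-4}$. There is a squarefree $Q>1$, depending only on $d$ and composed of primes $\ell>d$ with $\ell\equiv1\pmod4$, such that the following holds for all large $X$. Let $a,c,u_1,u_2,H$ be integers with
\[
(2Q)!\mid a,\qquad0\le c<a\le X^\theta,\qquad1\le u_i\le X^{1+\theta},\qquad1\le H\le X^{10}.
\]
Suppose that the polynomials $F_i(x)=u_i^2-d(ax+c)^2$, $i=1,2$, are positive on $[1,X]$ and take values prime to $a$. Then there is an integer $x\in[1,X]$ for which both $F_i(x)$ are prime to $H$ and neither is $Q$-reducible.
\end{lemma}
\begin{proof}
We use the fundamental lemma of the sieve \cite[Lemma~6.3]{IK} in the following form. Consider a finite sequence of integers and a set of primes in $[7,z)$. Suppose that $\mathcal Xg(e)+R_e$ terms are divisible by $e$, for each squarefree product $e$ of these primes, where $g$ is multiplicative and $0\le g(\ell)\le6/\ell$. Then, for an absolute constant $s_0$, the number of terms divisible by none of the primes differs from $\mathcal X\prod(1-g(\ell))$ by at most half that quantity plus $\sum_{e\le z^{s_0}}|R_e|$.

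Take $z=X^{\theta/s_0}$, and call an integer \emph{rough} if it has no prime factor below $z$. Let $F=F_1F_2$, and let $\varrho(e)$ count the roots of $F$ modulo $e$. Then $\varrho(\ell)\le4$, and $\varrho(\ell)=0$ for $\ell\mid a$. Put $V=\prod_{\ell<z}(1-\varrho(\ell)/\ell)\gg(\log X)^{-4}$. For at least $XV/3$ integers $x\in[1,X]$ the value $F(x)$ is rough. Since $Hu_1u_2$ has $O(1)$ prime factors $\ell\ge z$, at least $XV/4$ of these values are also prime to $Hu_1u_2$.

If $F_i(x)$ is $Q$-reducible for such an $x$, it has a rough divisor $m\in[z,X^{1+\theta}]$ which is prime to $au_i$ and is a square modulo $Q$. We show that for large $X$ this happens for
\begin{equation}\label{eq:goal}
O_d\bigl(2^{-\omega(Q)}XV\bigr)
\end{equation}
of these $x$. Taking $\omega(Q)$ large then proves the lemma. Fix $i$ and write $u=u_i$.

\emph{Small divisors: $m\le X^{49/50}$.} There are at most $2^{\omega(m)}=O(1)$ roots of $F_i$ modulo $m$. Sieving each progression leaves $O(XV/m)$ values of $x$. The number $m$ is a product of $O(1)$ primes in $[z,X]$. By Mertens' theorem for progressions modulo $Q$, the sum of $1/m$ over such products which are squares modulo $Q$ is $O(2^{-\omega(Q)})$. This gives \eqref{eq:goal} in this range.

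\emph{Large divisors: $N<m\le2N$ with $X^{49/50}\le N\le X^{1+\theta}$.} The lattice
\begin{equation}\label{eq:lattice}
r(ax+c)\equiv us\pmod m
\end{equation}
has index $m$ in $\Z^2$. By Minkowski's theorem it has a primitive vector $(r,s)$ with $|r|,|s|\le\sqrt m$. As $m\mid F_i(x)$, we get $r^2-ds^2=jm$ with $1\le|j|\le d$. A common prime factor $\ell$ of $r$ and $s$ would divide $m$, by primitivity. Applying \eqref{eq:lattice} modulo $m/\ell$ to $(r/\ell,s/\ell)$ would then give $\ell\mid j$, contrary to roughness. So $\gcd(r,s)=1$, and we may assume $r>0$.

Fix $N$ and $j$. Put $P=\sqrt{2N}$ and $m=m(r,s)=(r^2-ds^2)/j$. Let $\Omega$ be the set of coprime pairs with $1\le r\le P$ and $|s|\le P$ for which $m$ is an integer in $(N,2N]$, prime to $a$, and a square modulo $Q$. On $\Omega$ we have $\gcd(r,m)=1$. We sieve the numbers $mF(x)$, taken over the triples $(r,s,x)$ with
\[
(r,s)\in\Omega,\qquad1\le x\le Xm/N,\qquad\text{and \eqref{eq:lattice}},
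\]
by the primes $\ell<z$ not dividing $a$.

Let $e\le X^\theta$ be a squarefree product of such primes, and put $q=a^2e\le X^{3\theta}$. The congruence conditions in $\Omega$ and the number $e'=e/\gcd(e,m)$ depend only on $(r,s)$ modulo $q$. The condition $e\mid mF(x)$ confines $x$ to $\varrho(e')$ classes modulo $e'$.

\smallskip\noindent
\emph{Claim.} Let $\Omega'$ be the part of $\Omega$ in one class modulo $q$. The number of triples with $(r,s)\in\Omega'$ and $x$ in a given class modulo $e'$ is $|\Omega'|X/(Ne')+O_d(NX^{-1/400})$.

\smallskip
Assume the claim. By M\"obius inversion, the coprime pairs in the region defining $\Omega$ are equally distributed among the primitive classes modulo $q$, up to $O_d(P\log P)$ in each class. For $\ell>d$, the proportion of primitive classes with $\ell\mid m$ is $\lambda_\ell=(1+(\frac d\ell))/(\ell+1)$. For $\ell\mid Q$, exactly half of the remaining classes make $m$ a square modulo $\ell$. Summing over classes, we find that the number of triples with $e\mid mF(x)$ is $\mathcal Xg(e)+O_d(X^{1+8\theta-1/400})$, where
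\[
1-g(\ell)=(1-\lambda_\ell)\Bigl(1-\frac{\varrho(\ell)}\ell\Bigr),\qquad
\mathcal X\ll2^{-\omega(Q)}X\prod_{\ell\mid a,\ \ell>d}(1-\lambda_\ell).
\]
Now $\prod_{d<\ell<z}(1-\lambda_\ell)\ll_d1/\log z$ and $9\theta<1/400$. So $O_d(2^{-\omega(Q)}XV/\log X)$ triples survive the sieve. Summing over $j$ and over $O(\log X)$ dyadic values of $N$ gives \eqref{eq:goal}.

\smallskip\noindent
\emph{Proof of the claim.} Write $x=x_1+e'x'$ with $-e'<x_1\le0$. Put $a'=ae'$ and $c'=ax_1+c$, so that $|c'|\le a'$. Below, a bar denotes an inverse modulo the denominator. Condition \eqref{eq:lattice} says that $x'/m\equiv\phi(r,s)\pmod1$, where
\[
\phi(r,s)=\frac{(us-c'r)\overline{a'r}}m\equiv-\frac{(us-c'r)\overline m}{a'r}+\frac{us-c'r}{a'rm}\pmod1 .
\]
The range of $x$ is $0<x'/m\le X/(Ne')+O(1/N)$. By the Erd\H os--Tur\'an inequality \cite[Chapter~2, Theorem~2.5]{KN}, it suffices to prove
\begin{equation}\label{eq:weyl}
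\sum_{(r,s)\in\Omega'}\exp(2\pi ih\phi(r,s))\ll_dNX^{-1/250}\qquad(1\le h\le X^{1/400}).
\end{equation}

Write $r=r_0r_1$, with $r_1$ the largest divisor of $r$ prime to $q$, and let $\beta=1/50$. The number of $r\le P$ with $r\le P^{1-\beta}$ or $r_0>P^\beta$ is at most
\[
P^{1-\beta}+P^{1-\beta/2}\prod_{\ell\mid q}(1-\ell^{-1/2})^{-1}\le P^{1-\beta/2+o(1)} .
\]
Their contribution to \eqref{eq:weyl} is acceptable.

Fix any other $r$. Then $s$ runs over at most two intervals. On these, $h(us-c'r)/(a'rm)$ has total variation $O_d(huP/(rN))=O_d(X^{1/25})$, and we remove it by partial summation. Split the other fraction according to the coprime factorization $a'r=(a'r_0)r_1$. The part with denominator $a'r_0$ and the condition $\gcd(s,r_0)=1$ depend only on $s$ modulo $qr_0$. Since $jm\equiv-ds^2\pmod{r_1}$, the remaining part of $h\phi$ is $hu\gamma\overline s/r_1$, with $\gamma$ prime to $r_1$ and independent of $s$.

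Weil's bound for Kloosterman sums \cite[Corollary~11.12]{IK} and completion show that the sum over $s$ in an interval and in one class modulo $qr_0$ is
\[
\ll(1+P/r_1)\,r_1^{1/2+o(1)}\gcd(hu,r_1)^{1/2}\le P^{1/2+\beta+o(1)}\gcd(hu,r)^{1/2}.
\]
There are at most $qP^\beta$ classes, and $\sum_{r\le P}\gcd(hu,r)^{1/2}\le PX^{o(1)}$. So these $r$ contribute $O_d(X^{1/25}qP^{3/2+2\beta+o(1)})=O_d(NX^{-1/10})$. This proves \eqref{eq:weyl}.
\end{proof}

\subsection{Positivity from congruences}
Fix $Q$ as in Lemma~\ref{lem:sieve} and put $\ff=8d\,(2Q)!$. For positive divisors $q,q'$ of $Q$, let $c=q\sqrt d$ and $c'=-q'\sqrt d$, and form
\[
\Delta(Z)=Z^4-2(c+c')Z^2+(c-c')^2=(Z^2+c-c')^2-4cZ^2 .
\]
Let $\mathcal D$ be the finite set of these quartics. The roots of $\Delta$ are $\pm\sqrt c\pm\sqrt{c'}$.

\begin{lemma}\label{lem:pos}
Let $\alpha\in\OK$ with $\alpha\equiv1\pmod\ff$.
\begin{enumerate}[label=\textup{(\arabic*)}]
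\item If $\alpha\mid\Delta(k)$ for some $\Delta\in\mathcal D$ and $k\in\OK$, then $\alpha$ is totally positive.
\item Suppose that $\alpha$ is totally positive, that no rational prime divides it, and that $\Nm\alpha$ is not $Q$-reducible. Then there are $\Delta\in\mathcal D$ and a class of integers $k$ modulo $\Nm\alpha$ with $\alpha\mid\Delta(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $\alpha$ is a local square at all primes dividing $2dQ$. So for $\gamma\in\OK$ dividing $Q\sqrt d$, Hilbert reciprocity gives
\begin{equation}\label{eq:rec}
\Bigl(\frac\gamma\alpha\Bigr)=(-1)^{\#\{\sigma\,:\,\sigma\alpha<0,\ \sigma\gamma<0\}} .
\end{equation}

(1) A prime $\fp\mid\alpha$ does not divide $2(c-c')$, so it does not divide $2k$. The second expression for $\Delta$ shows that $c$ is a square modulo $\fp$. By symmetry so is $c'$. Each embedding makes exactly one of $c,c'$ negative, and each of them is negative at just one embedding. So \eqref{eq:rec} gives the assertion.

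(2) Fix a sign. We claim that $\pm q\sqrt d$ is a square modulo every $\fp\mid\alpha$ for some $q\mid Q$. If not, linear algebra over $\mathbb F_2$ gives an ideal $\fd\mid\alpha$ with
\[
\Bigl(\frac{\pm\sqrt d}\fd\Bigr)=-1,\qquad\Bigl(\frac\ell\fd\Bigr)=1\quad(\ell\mid Q).
\]
By \eqref{eq:rec}, the ideal $\alpha\fd^{-1}$ has the same symbols, so both ideals are proper. Since $(\frac\ell\fd)=(\frac\ell{\Nm\fd})=(\frac{\Nm\fd}\ell)$, both norms are squares modulo $Q$. Then $\Nm\alpha$ is $Q$-reducible, a contradiction.

By Hensel's lemma, suitable $c$ and $c'$ thus have square roots in $\OK/\alpha\cong\Z/\Nm\alpha$. Let $k$ be the sum of these roots.
\end{proof}

\section{Undecidability}\label{sec:proof}
From an instance we compute a finite list of regular systems of bounded degree, such that the instance is solvable exactly when one of the systems is. The systems have $3$, $4$ and $5$ unknowns in the three parts of Theorem~\ref{thm:main}. Lemmas~\ref{lem:combine} and~\ref{lem:source} then give the theorem.

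\subsection{The indices $n$ and $k$}\label{sec:indices}
If $K$ is real, let $\ff$ be as in \S~\ref{sec:pos} and take $\eps\in K$. If $K$ is imaginary, let $\ff=60$ and take $\eps\in\Q(\sqrt3)$. The integer $f$ is specified below. Given an instance, compute a unit $\eps\equiv1\pmod{2f\ff}$ of norm $1$ satisfying \eqref{eq:large}. Let $P,P'$ be as in Proposition~\ref{prop:code}(2), and put $A_1=p_{P'/2}$. Every system begins with
\begin{equation}\label{eq:first}
\xi_1^2=1+(A_1^2-1)t_1^2 .
\end{equation}
Put $T=\eps^{P^2}\bigl(\xi_1+t_1\sqrt{A_1^2-1}\bigr)^2$. By Lemma~\ref{lem:pell}, the solutions of \eqref{eq:first} in $\OK$ give exactly the values $T=\eps^n$ with $n\equiv P^2\pmod{P'}$. These $n$ are admissible, and $|n|\ge P$.

Writing $T=p_n+q_n\sqrt{A^2-1}$ expresses $p_n$ and $q_n$ as integer polynomials in $\xi_1,t_1$. The same then holds for $M,Y,\Psi,B,C$. At any solution of \eqref{eq:first} in algebraic integers, $T$ is a unit with
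\begin{equation}\label{eq:Tcong}
T\equiv\eps^{P^2}\pmod{\eps^{P'}-1}.
\end{equation}
In particular $M,Y,\Psi,C,p_{2n}\equiv1\pmod\ff$ there. Call an element of $K[p_n,q_n]$ \emph{integral} if its values at all these solutions are algebraic integers.

\begin{lemma}\label{lem:bezout}
Let $g_1,g_2\in\OK[p_n,q_n]$ have coprime values at all admissible $n$, and no common zero as Laurent polynomials in $T$. If $P'$ is sufficiently divisible, one can compute integral $u_1,u_2$ with $u_1g_1+u_2g_2=1$. They lie in a finite set independent of $P$ and $P'$, and their degrees are bounded in terms of those of $g_1,g_2$.
\end{lemma}
\begin{proof}
Euclid's algorithm and linear algebra give $a_1g_1+a_2g_2=\delta$, with $\delta\in\Z_{>0}$ and $a_i\in\OK[p_n,q_n]$ of bounded degree. If $2\delta(\eps^2-1)\mid\eps^{P'}-1$, then $p_n$ and $q_n$ are constant modulo $\delta$ by \eqref{eq:Tcong}. Choose $c_1,c_2$ in a fixed set of residues modulo $\delta\OK$ such that $u=(c_1g_1+c_2g_2-1)/\delta$ is integral. Put $u_i=c_i-ua_i$.
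\end{proof}

We choose $P$ and $P'$ last, so that this lemma applies to the finitely many pairs needed below. The Chinese remainder theorem is then available with integral coefficients.

Every system ends with an equation
\begin{equation}\label{eq:last}
\xi^2=1+(G^2-1)t^2,
\end{equation}
where $G$ is a polynomial in the earlier symbols. Put
\[
\bp=G(2\xi^2-1)+2(G^2-1)\xi t,\qquad\bq=2\xi^2-1+2G\xi t .
\]
If Lemma~\ref{lem:pell} applies to $G$, then $(\bp,\bq)=(p_k(G),q_k(G))$ with $k$ odd. In any case every odd $k$ occurs. Write $\rho$ and $s$ as integer polynomials in $p_n,q_n,p_k,q_k$. Let $\hat\rho$ and $\hat s$ arise by putting $\bp,\bq$ in place of $p_k,q_k$. Whenever $(\bp,\bq)=(p_k(G),q_k(G))$, we have
\begin{equation}\label{eq:modes}
\hat\rho\equiv\rho,\quad\hat s\equiv s\pmod{G-A},\qquad\bq\equiv k\pmod{G-1}.
\end{equation}

\subsection{Real quadratic fields}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
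Let $K=\Q(\sqrt d)$ and $f=24Dd$. Then $K$ lies in the $f$-th cyclotomic field, so $\Phi_f=\Phi^+\Phi^-$ with conjugate monic factors over $\OK$. Both are self-reciprocal because $K$ is real. Put $\mu^\pm=\Phi^\pm(T)\Phi^\pm(\eps^2T)$.

For $T=\eps^n$ we have $\overline{\mu^+}=\mu^-$ and $\mu^+\mu^-=\Psi$, up to units. The two factors are coprime, by Lemma~\ref{lem:coprime} and the separability of $\Phi_f$ modulo primes not dividing $f$. Hence
\begin{equation}\label{eq:split}
\OK/\mu^\pm\cong\Z/\Psi .
\end{equation}

\emph{The systems.} The unknowns are $t_1,t_2,t$. Put $g=2t_2$ and
\[
\Pi=MY^4\Psi p_{2n},\qquad\Lambda=p_{2n}^{\,e_1},\qquad\Xi=\Pi\Lambda C,
\]
where $e_1$ depends only on $f$ and ensures $\Lambda\ge\Pi^{10^6}$. Let
\[
\alpha_1=\Xi+1+\Pi(\ff g-1),\qquad\alpha_2=2\Xi-\alpha_1 .
\]
Then $\alpha_1\equiv\alpha_2\equiv1\pmod\ff$ and $\alpha_1\equiv-\alpha_2\equiv1\pmod\Pi$. Lemmas~\ref{lem:coprime} and~\ref{lem:bezout} give $G_0$, linear in $g$ with integral coefficients, such that
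\begin{equation}\label{eq:G0}
G_0\equiv A\pmod{MY^4},\qquad2\Lambda BG_0\equiv g\pmod{\mu^-},\qquad G_0\equiv1\pmod\Lambda .
\end{equation}
A power of two times $\Pi$ lies in $\OK[T^{\pm1}]$ and has unit extreme coefficients. So for every $L$ there is $\widetilde T\in\OK[T^{\pm1}]$ with $\widetilde T\equiv T^{-L}\pmod\Pi$, whose exponents are bounded independently of $L$. Put
\[
G'=\widetilde T(G_0-1)+\Pi\Lambda p_n^{\,e_2},\qquad G=1-T^L\alpha_1\alpha_2G' .
\]
Then $G$ also satisfies \eqref{eq:G0}, and $G\equiv1\pmod{\alpha_1\alpha_2}$.

Choose $e_2$ and then $L$, depending only on $f$, and finally take $P$ large. Comparing degrees in $T$, we can arrange the following for $T=\eps^n$:
\begin{equation}\label{eq:compact}
\text{if }|\sigma g|\le\Lambda C\text{ for both }\sigma,\text{ then }0<4\Xi^2\sigma G'<\eps^{L|n|}\text{ for both }\sigma .
\end{equation}

For each pair $\Delta_1,\Delta_2\in\mathcal D$, take the system formed by \eqref{eq:first}, \eqref{eq:last} and
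\begin{gather}
\alpha_1\mid\Delta_1(\bq),\qquad\alpha_2\mid\Delta_2(\bq),\label{eq:D1}\\
\Lambda\mid g-\bq\sqrt d,\qquad M\mid g-\Lambda\hat\rho,\label{eq:D2}\\
\mu^+\mid g,\qquad\mu^-\mid\bp-p_{fn},\label{eq:D3}\\
Y^4\mid(g-Y)^2(\hat sg-Y\sqrt d).\label{eq:D4}
\end{gather}
All moduli are prime to $3$, so (R1) holds. Every prime factor of $\Xi$ divides $\Pi$, since $p_n\mid M_0$. Hence $\alpha_1$ and $\alpha_2$ are coprime to each other and to the other moduli, and (R2) follows from Lemma~\ref{lem:coprime}. The degrees are bounded in terms of $f$.

\emph{A solution of a system solves the instance.} By \eqref{eq:D1} and Lemma~\ref{lem:pos}, both $\alpha_i$ are totally positive. So $0<\sigma\alpha_i<2\Xi$ and $|\sigma g|\le\Lambda C$ for both $\sigma$. By \eqref{eq:compact}, $0<\sigma G<1$ at the embedding where $\sigma T<1$. Thus Lemma~\ref{lem:pell}(c) applies, and \eqref{eq:modes} holds for some odd $k$.

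We have $g\in\Z[\sqrt d]$. Taking traces in \eqref{eq:D2} gives $g=\Lambda y+x\sqrt d$ with $x,y\in\Z$, and also (C2). The bound on $g$ gives (C1). From $\mu^+\mid g$ we get $\mu^-\mid\overline g$, so $g\equiv2\Lambda y$ and $G\equiv\Gamma$ modulo $\mu^-$. Now \eqref{eq:D3} and \eqref{eq:split} give (C3).

It remains to prove (C4). By Proposition~\ref{prop:code}(1), $\Lambda y=Y^2y'$ with $y'\in\Z$. Let $\ell$ divide $s$ and $Y$, and write $v=v_\ell$. Since $\ell\nmid2d$, the least valuation of $a+a'\sqrt d$ at the primes above $\ell$ is $\min(v(a),v(a'))$.

Suppose that $v(x)\ge v(Y)$. Then $g-Y$ has valuation $v(Y)$ at some prime above $\ell$, and $sg-Y\sqrt d$ has valuation $v(Y)$ at all of them. This contradicts \eqref{eq:D4}. So $v(x)<v(Y)$, and $g-Y$ has valuation $v(x)$ at every prime above $\ell$. Then \eqref{eq:D4} gives
\[
\min\bigl(v(sY^2y'),\,v(sx-Y)\bigr)\ge4v(Y)-2v(x)>2v(Y).
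\]
The second entry yields $v(x)=v(Y)-v(s)$, and then the first yields $v(y')\ge v(s)$. As $\ell\nmid\Lambda$, this proves (C4). By Proposition~\ref{prop:code}(1), the instance is solvable.

\emph{A solvable instance gives a solvable system.} Take $(n,k_0,y)$ from Proposition~\ref{prop:code}(2), with $n$ large, and let $s$ refer to $k_0$. Let $H\le2\Pi^2$ be an even common period in $k$ of $(p_k,q_k)$ modulo $MY^4$ and of $p_k(\Gamma)$ modulo $\Psi$. We put $g=\Lambda y+x\sqrt d$ and require
\begin{equation}\label{eq:x}
2M\mid x,\qquad sx\equiv Y\pmod{Y^4},\qquad\mu^+\mid g,\qquad x\equiv k_0\pmod{\gcd(\Lambda,H)} .
\end{equation}
The second condition is solvable because $v_\ell(s)\le v_\ell(Y)$ for $\ell\mid Y$, and the third by \eqref{eq:split}. So \eqref{eq:x} holds for all $x=x_0+a_0x'$, where $a_0=2MY^4\Psi\gcd(\Lambda,H)$ and $0\le x_0<a_0$ is suitably chosen. As $x$ and $y$ are even, $t_2=g/2\in\OK$.

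For these $x$ and any $k\equiv k_0\pmod H$, the divisibilities by $M$ and $\mu^\pm$ hold by (C2) and (C3). So does \eqref{eq:D4}: above a prime $\ell\mid Y$, the elements $g-Y$ and $sg-Y\sqrt d$ have valuations at least $v(Y)-v(s)$ and $2v(Y)+2v(s)$, by (C4).

Put $a=\ff\Pi a_0$ and $c=\ff\Pi x_0$. Then
\[
\alpha_1=u_1+(ax'+c)\sqrt d,\qquad\alpha_2=u_2-(ax'+c)\sqrt d,
\]
where $u_1=\Xi+1+\Pi(\ff\Lambda y-1)$ and $u_2=2\Xi-u_1$. The $u_i$ are distinct, and both are $(1+o(1))\Xi$. Also $a\le4\ff\Pi^4$, and every prime factor of $a$ divides $\ff\Pi$. Hence, for large $n$, Lemma~\ref{lem:sieve} applies with $X=\Xi/(4da)$, and with $H\Lambda u_1u_2|u_1^2-u_2^2|$ in the role of $H$.

For the resulting $x'$, both $\alpha_i$ satisfy the hypotheses of Lemma~\ref{lem:pos}(2). Their norms are prime to $H\Lambda$ and to each other. That lemma gives $\Delta_1,\Delta_2$ and classes modulo $\Nm\alpha_1$ and $\Nm\alpha_2$. Choose $k$ in these classes with $k\equiv k_0\pmod H$ and $k\equiv x\pmod\Lambda$, which \eqref{eq:x} permits. Then \eqref{eq:D1}--\eqref{eq:D4} all hold.
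\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The factors $\mu^\pm$ served only to recover $y$ modulo $\Psi$. A new unknown $t_3$ can do this instead. Take $f=24D$, which is absolute. Add the equation
\[
\xi_3^2=1+(G_1^2-1)t_3^2,\qquad G_1=1-T^{\varphi(f)+1}\Psi .
\]
Lemma~\ref{lem:pell}(c) applies to $G_1$. By \eqref{eq:index}, the possible residues of $t_3$ modulo $\Psi$ are exactly those of the rational integers.

Now put $g=2(t_3+\Psi t_2)$. In \eqref{eq:G0}, replace the middle congruence by $\Lambda BG_0\equiv g\pmod\Psi$. Replace \eqref{eq:D3} by $\Psi\mid\bp-p_{fn}$. In any solution $g\equiv\overline g\pmod\Psi$, so $g\equiv\Lambda y$ and $G\equiv\Gamma$ modulo $\Psi$, and (C3) follows. In the converse direction, replace $\mu^+\mid g$ in \eqref{eq:x} by $\Psi\mid x$; then $g$ has the required form. The rest of the proof is unchanged. The number of systems depends on $K$, but their degrees do not.
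\end{proof}

\subsection{Imaginary quadratic fields}
\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Take $f=24D$. The unknowns are $t_1,y,w,t_2,t$. Put
\begin{gather*}
\Pi=MY^3\Psi,\qquad J=1+60\Pi(C^2-y^2),\qquad\lambda=2J-1+12\Pi Jw,\\
\Theta=\lambda\Pi(5t_2+1),\qquad A_2=p_{fRP^2} .
\end{gather*}
Between \eqref{eq:first} and \eqref{eq:last} we insert
\begin{equation}\label{eq:middle}
\xi_2^2=1+(A_2^2-1)\Theta^2 .
\end{equation}
Let $W_1=\xi_2$ and $W_2=2\xi_2^2-1$. By Lemma~\ref{lem:bezout}, choose $G_0$, linear in $y$, with $G_0\equiv A\pmod{MY^3}$ and $BG_0\equiv y\pmod\Psi$. Put
\[
G=1+\lambda W_1^2W_2(G_0-1).
\]
The divisibilities are
\begin{gather}
W_1\mid\bq-y,\qquad W_2\mid\bq-w,\qquad\lambda\mid\bq^4+4J^2,\label{eq:I1}\\
M\mid y-\hat\rho,\qquad\Psi\mid\bp-p_{fn},\qquad Y^3\mid y-Y^2\hat sw.\label{eq:I2}
\end{gather}
All moduli are prime to $3$. We have $\lambda\equiv1\pmod\Pi$ and $W_1^2\equiv W_2\equiv1\pmod{\lambda\Pi}$. So the system is regular, and $G\equiv G_0\pmod\Pi$. Its degrees are absolutely bounded.

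\emph{A solution of the system solves the instance.} Since $G\equiv A\pmod M$, we have $|G|>2$. So Lemma~\ref{lem:pell}(b) applies to $G$, and \eqref{eq:modes} holds for some odd $k$. The same lemma applied to \eqref{eq:middle} shows $W_1,W_2\in\Z$.

Nonzero elements of $\OK$ have absolute value at least $1$. Hence
\[
|\lambda|\ge\max(|J|,|w|),\qquad|y|^2\le C^2+|J|,\qquad|W_i|\ge60|\Theta|\ge60\Pi|\lambda| .
\]
As $C\le\Pi$, both $|y|$ and $|w|$ are less than $|W_i|/2$. A nonreal element of $\Z+W_i\OK$ has absolute value at least $\sqrt3\,|W_i|/2$. So \eqref{eq:I1} forces $y,w\in\Z$.

Now $J$ and $\lambda$ are integers congruent to $1$ modulo $4$, and $\lambda\equiv-1\pmod J$. Since $(k^2\pm2J)^2\equiv\pm4Jk^2\pmod\lambda$, both $J$ and $-J$ are nonzero squares modulo every prime factor of $\lambda$. These primes are therefore congruent to $1$ modulo $4$, so $\lambda>0$. Quadratic reciprocity gives
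\[
1=\Bigl(\frac J\lambda\Bigr)=\Bigl(\frac\lambda{|J|}\Bigr)=\Bigl(\frac{-1}{|J|}\Bigr)=\operatorname{sgn}J .
\]
This is (C1). Conditions (C2)--(C4) follow from \eqref{eq:I2}, so the instance is solvable.

\emph{A solvable instance gives a solvable system.} Take $(n,k_0,y)$ from Proposition~\ref{prop:code}(2). Then $J>0$. Let $H$ be an even common period of $(p_k,q_k)$ modulo $MY^3$ and of $p_k(\Gamma)$ modulo $\Psi$. By (C4), the congruence $sw\equiv y/Y^2\pmod Y$ is solvable. By Dirichlet's theorem it has a solution $w$ for which $\lambda$ is a prime greater than $H$ with $\lambda\equiv2\pmod5$. Both $-1$ and $J$ are squares modulo $\lambda$. So $k^4+4J^2$ has the root $(1+\sqrt{-1})\sqrt J$ modulo $\lambda$.

Put $\eta=\eps^{fRP^2}$ and $l_0=(n/P^2)n_1\cdots n_\nu$. Then $\eta^{l_0}\equiv1$ modulo each of $M_j$, $p_{Dn}$ and $\Psi_j$. It follows that $\eta^{l_0\Pi}\equiv1\pmod\Pi$, and hence $\Pi\mid q_{l_0\Pi^2}(A_2)$. So $\lambda\Pi\mid q_l(A_2)$ for every multiple $l$ of $l_1=l_0\Pi^2\lambda(\lambda^2-1)$.

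The number $l_1$ is prime to $5$. Choose $l\equiv\lambda\Pi\pmod5$ divisible by $l_1$ and by a power of two exceeding $H^2$. By \eqref{eq:index}, $q_l(A_2)=\lambda\Pi(5t_2+1)$ for some $t_2\in\Z$. Then $\xi_2=p_l(A_2)$ solves \eqref{eq:middle}.

If $\ell$ divides $W_1W_2=p_l(A_2)p_{2l}(A_2)$, then that power of two divides the order of $\eta$ modulo a prime above $\ell$, and hence divides $\ell^2-1$. So $\ell>H$. Thus $H,\lambda,W_1,W_2$ are pairwise coprime, and we may choose $k\equiv k_0\pmod H$ satisfying \eqref{eq:I1}. It satisfies \eqref{eq:I2} as well.
\end{proof}

\end{document}
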